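\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Approximating the crossing number of a graph of bounded tree-width and of its cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Motivated by a question of Alfaro, Arroyo, Der\v n\'ar and Mohar, we give a polynomial-time approximation scheme for the crossing number of graphs of bounded tree-width in which all vertices but one have bounded degree. This covers the graphs of bounded tree-width and bounded degree, as well as their cones. The scheme rests on a structural result: every such graph $G$ has a drawing with at most $(1+\eps)cr(G)$ crossings whose planarization has tree-width bounded independently of the size of $G$. We also show that if large degrees and binary edge weights are allowed, then the problem is as hard to approximate as Min-UnCut, already for cones of series-parallel graphs.
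\end{abstract}

\section{Introduction}

Bounded tree-width makes most graph problems easy, but it has been of little help with the crossing number. A tree-decomposition says nothing about how the two sides of a separator overlap in a drawing, and a single edge can be responsible for many crossings. For example, add to the cylinder $C_4\times P_n$ one edge joining its two ends. The resulting graph has bounded tree-width and becomes planar after one edge is deleted, yet its crossing number is linear in $n$.

The \emph{cone} $CG$ of a graph $G$ is obtained by joining a new vertex, the \emph{apex}, to all vertices of $G$. Alfaro, Arroyo, Der\v n\'ar and Mohar \cite{AADM} studied $cr(CG)$ with the conjectures of Albertson and of Harary and Hill in mind. Proofs of both conjectures have since been announced \cite{Sa,OA1}. Their paper ends with an algorithmic question. They observed that no exact or approximation algorithm was known for graphs of bounded tree-width, and they singled out cones as a case to be understood first.

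The exact version was answered by Hlin\v en\'y and Khazaliya \cite{HK}, who proved NP-hardness for simple graphs of tree-width~9, using vertices of large degree. This leaves the following.

\begin{problem}\label{prob}
How well can the crossing number of a graph of bounded tree-width, or of its cone, be approximated in polynomial time?
\end{problem}

In general the crossing number has no approximation scheme unless P${}={}$NP, even for cubic graphs \cite{Ca}. For $n$-vertex graphs of bounded degree, Chuzhoy and Tan \cite{CT} achieve the ratio $n^{o(1)}$. Constant ratios are known for graphs of bounded degree that are near-planar \cite{CM} or densely embedded in a fixed orientable surface \cite{CHS}. For a planar graph with an apex, the ratio obtained in \cite{CHM} is proportional to the degree of the apex, so it is linear in $n$ for cones.

The closest work to Problem \ref{prob} is by Biedl, Chimani, Derka and Mutzel \cite{BCDM}. They give a 2-approximation for path-width 3 and a $4w^3$-approximation for \emph{maximal} graphs of path-width $w$. Exact algorithms exist when the crossing number itself is bounded \cite{Gr} and for simple graphs of bounded vertex cover number \cite{HS}. To our knowledge, no constant ratio was known for graphs of bounded tree-width, even when all degrees are bounded. Our main result gives every ratio greater than~1.

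\begin{theorem}\label{thm:main}
Fix $w$, $\Delta$ and $\eps>0$. There is a polynomial-time algorithm that, given a graph $G$ of tree-width at most $w$ in which at most one vertex has degree greater than $\Delta$, finds a drawing of $G$ with at most $(1+\eps)cr(G)$ crossings.
\end{theorem}

Thus we obtain:

\begin{corollary}
For graphs $G$ of bounded tree-width and bounded degree, both $cr(G)$ and $cr(CG)$ admit polynomial-time approximation schemes.
\end{corollary}

The algorithm never uses a tree-decomposition of $G$. It decomposes the unknown drawing instead, and this is possible because of the next result. The \emph{planarization} of a drawing is the plane graph obtained by turning every crossing into a vertex.

\begin{theorem}\label{thm:structure}
Every graph $G$ as in Theorem \ref{thm:main} has a drawing with at most $(1+\eps)cr(G)$ crossings whose planarization, after the deletion of one vertex, has carving-width at most $t$. Here $t$ is a computable function of $w$, $\Delta$ and $\eps$.
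\end{theorem}

Carving-width is defined in Section \ref{Sec2}. A bound on it gives a bound on tree-width \cite{Bi}.

We do not remove the degree hypothesis. The following result shows that any algorithm that does so will fail on weighted graphs. In a weighted graph, a crossing costs the product of the weights of its two edges.

\begin{theorem}\label{thm:weighted}
Consider cones of series-parallel graphs, with edge weights written in binary. A polynomial-time $C$-approximation for their weighted crossing number yields a polynomial-time $2C$-approximation for Min-UnCut.
\end{theorem}

These graphs have tree-width at most 3. A recent preprint \cite{OA2} proves that Min-UnCut is NP-hard to approximate within any constant factor, and Theorem \ref{thm:weighted} transfers this hardness to them.

The paper is organized as follows. Section \ref{Sec2} collects the facts about carvings that we need. In Section \ref{Sec3} we prove a version of Theorem \ref{thm:structure} with an additive error, which is the main step, and in Section \ref{Sec4} we make the error multiplicative. The algorithm is given in Section \ref{Sec5}, and Theorem \ref{thm:weighted} is proved in Section \ref{Sec6}. Graphs may have multiple edges, which count towards degrees.

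\section{Carvings and drawings}\label{Sec2}

All drawings are on the oriented sphere, and no point is used by two crossings. Our input graphs have no loops. In the drawings that we construct, an edge may temporarily cross itself.

Each graph that we draw has a distinguished vertex $a$, the \emph{apex}, which may be isolated. The graph $G$ is \emph{$(w,\Delta)$-bounded} if $G-a$ has tree-width at most $w$ and every vertex other than $a$ has degree at most $\Delta$. We always take $w\ge2$ and $\Delta\ge4$. Then subdividing edges preserves this property, and the crossing vertices of a planarization also obey the degree bound.

A \emph{carving} \cite{ST} of a graph $J$ is a tree of maximum degree at most 3 whose leaves are the vertices of $J$. Each edge of the tree defines an edge-cut of $J$, and the \emph{width} of the carving is the largest size of these cuts. The \emph{carving-width} of $J$ is the least width of a carving. The \emph{width of a drawing} with planarization $P$ is the carving-width of $P-a$.

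The three lemmas of this section are standard. Part (c) of the first is due to Bienstock \cite{Bi}, and the second uses the marking argument behind protrusion decompositions \cite{BFL}.

\begin{lemma}\label{lem:carving}
\begin{itemize}
\item[(a)] Deleting an edge or a vertex, or suppressing a vertex of degree 2, does not increase the carving-width.
\item[(b)] Let $v_1\in V(J_1)$ and $v_2\in V(J_2)$ have the same degree and no loops. Delete them and join their edges in pairs. The resulting graph has carving-width at most the larger of those of $J_1$ and $J_2$.
\item[(c)] A graph of tree-width at most $w$ and maximum degree at most $d$ has carving-width at most $(w+1)d$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), restrict the carving. For (b), join the two carvings at the leaves $v_1$ and $v_2$. For (c), take a tree-decomposition on a tree of maximum degree at most 3 in which every vertex has its own leaf, whose bag contains it. If a tree edge separates the leaves of $u$ and $v$, and $uv$ is an edge, then $u$ or $v$ lies in the bags at both ends of the tree edge. So the cut has at most $(w+1)d$ edges.
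\qed\end{proof}

\begin{lemma}\label{lem:partition}
Let $J$ have $n$ vertices and carving-width at most $c$, let $X\subseteq V(J)$, and let $L\ge1$. There are a tree $T$ of maximum degree at most 3, with at most $6(|X|+\lfloor n/L\rfloor)+1$ nodes, and a partition of $V(J)$ into possibly empty sets $A_\tau$, $\tau\in V(T)$, such that
\begin{itemize}
\item[(i)] each $A_\tau$ has at most $L$ vertices, and each vertex of $X$ is alone in its set;
\item[(ii)] each edge of $T$ separates the ends of at most $c$ edges of $J$; and
\item[(iii)] at most $2c$ edges of $J$ leave each $A_\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Root a carving of width at most $c$ so that each node has at most two children. Mark the leaves in $X$. Going upwards, mark a node whenever at least $L$ leaves can be reached from it, downwards, without meeting a marked node. Finally, mark the least common ancestors of marked nodes. At most $2(|X|+\lfloor n/L\rfloor)$ nodes are marked.

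Every component of the unmarked part contains the root or hangs from a marked node. It has fewer than $L$ leaves and at most two outgoing tree edges. Contract these components to obtain $T$.
\qed\end{proof}

\begin{lemma}\label{lem:cycles}
Let $p$ and $o$ be points in two faces of a plane graph whose distance in the dual is $\ell$. Then the graph has $\ell$ edge-disjoint cycles, each separating $p$ from $o$.
\end{lemma}

\begin{proof}
For $0\le i<\ell$, let $E_i$ consist of the edges between faces at distances $i$ and $i+1$ from the face of $o$. These sets are disjoint. Each is an even subgraph that every curve from $o$ to $p$ in general position crosses an odd number of times. Hence one cycle in a cycle decomposition of $E_i$ separates the two points.
\qed\end{proof}

\section{Redrawing with few new crossings}\label{Sec3}

A \emph{redrawing} of a drawing $D$ is a drawing of the same graph with the same clockwise order of edges at every vertex other than $a$. Its crossings are of two kinds. The \emph{old} ones correspond to distinct crossings of $D$ between the same pairs of edges, and the others are \emph{new}.

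\begin{proposition}\label{prop}
For all $w$, $\Delta$ and $\eps>0$ there is a computable $t$ with the following property. Let $H$ be $(w,\Delta)$-bounded, with $H-a$ connected. Let $D$ be a drawing of $H$ in which no edge crosses itself, let $P$ be its planarization, and let $N=|V(P-a)|$. Then $D$ has a redrawing of width at most $t$ with at most $\eps N$ new crossings.
\end{proposition}

The idea is to cut $H$ into small clusters and to pull their drawings apart. The edges leaving a cluster must then be led out across the cycles of that cluster that surround them. This is cheap for long cycles, because there are few of them. It is too expensive for long sequences of short nested cycles, as the cylinder in the introduction shows. We therefore first cut $D$ along short cycles and keep their nesting. The threshold for being short is chosen so that few cycles lie close to it.

\begin{proof}
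Note that $P-a$ is connected and $|E(P)|\le\Delta N$. Fix a point $o$ in a face of $D$ incident with $a$. The \emph{inside} of a cycle of $P$ is the closed disc bounded by it that does not contain $o$. An \emph{$(s,L)$-cycle} is a cycle of length at most $s$ whose inside contains at least $L$ vertices of $P-a$. Let $M(s,L)$ be the set of vertices of $P-a$ that lie on $(s,L)$-cycles.

\medskip\noindent{\bf The thresholds.}
Put $q=\lceil 12(w+2)\Delta^2/\eps\rceil$ and $r=q^{q+2}$. Let $1=L_0<L_1<\dots<L_r$ be a sequence that depends only on $w,\Delta,\eps$ and is specified at the end of the proof. In this proof, the constants hidden in $O(\cdot)$ depend on $w,\Delta,\eps$, but not on this sequence.

The set $M(s,L)$ shrinks as $L$ grows, so
$$\sum_{j=1}^{r}\ \sum_{i=0}^{q-1}|M(q^i,L_{j-1})\setminus M(q^i,L_j)|\le qN .$$
Choose $j$ for which the inner sum is at most $N/q^{q+1}$, and put $L'=L_{j-1}$ and $L=L_j$. Since $M(s,L')$ grows with $s$, there is $s=q^i$, with $0\le i<q$, such that
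\begin{equation}\label{eq:gap}
|M(qs,L')\setminus M(s,L')|\le \frac Nq
\qquad\text{and}\qquad
|M(s,L')\setminus M(s,L)|\le \frac N{qs}.
\end{equation}

\noindent{\bf The regions.}
Let $\mathcal Z$ be a maximal family of $(s,L)$-cycles no two of which share a vertex other than $a$. Any two of their insides are nested or meet at most in $a$. For $Z\in\mathcal Z$, let $\gamma_Z$ be a simple closed curve that runs just outside $Z$, except that it passes through $a$ if $a\in Z$. Let $B_Z$ be the closed disc bounded by $\gamma_Z$ that contains $Z$. The curve crosses edges at most $\Delta s$ times, and only edges of $P$ with an end in $Z-a$. If $a\notin Z$, then $a\notin B_Z$, by the choice of $o$.

The discs $B_Z$ and the whole sphere form a rooted tree under inclusion. The \emph{region} of a member of this tree is what remains after removing the interiors of its children. Thus $Z-a$ lies in the region of $B_Z$.

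Subdivide every edge of $P$ three times, close to its two ends and in the middle, and let $H'$ be the corresponding subdivision of $H$. We place the new vertices so that every edge of $H'$ has at most one crossing, and so that an edge that crosses one of the curves does so only once, crosses no other curve or edge, and is not incident with $a$. The graph $H'-a$ has at most $4\Delta N$ vertices.

A region is \emph{big} if it contains more than $L$ vertices of $H'-a$. There are $O(N/L)$ big regions. There are also at most $N/L$ minimal discs, since each contains $L$ vertices of $P-a$ of its own. In a rooted tree, the sum of (number of children minus one) over all non-leaves is less than the number of leaves. So the total number $\beta$ of boundary curves of big regions, counted once for each region, satisfies $\beta=O(N/L)$.

\medskip\noindent{\bf The construction.}
We redraw the discs from the innermost outwards, and the whole sphere last. When redrawing $B_Z$ we keep fixed the points where the drawing meets $\gamma_Z$. We measure the width of the result after joining the edges that cross $\gamma_Z$ to one extra vertex.

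If the region is not big, we leave it unchanged and insert the redrawn children.

Suppose that the region $R$ is big. A \emph{blob} is a component of the subgraph of $H'-a$ induced by the vertices in one child disc. Since $H'-a$ is connected, every blob has an edge to $R$, so each child contains at most $\Delta s$ blobs. Form a graph $J$ from $H'-a$ by contracting every blob to a vertex and, if $R$ is the region of $B_Z$, identifying all vertices outside $B_Z$ to one vertex, the \emph{outside}. Discard loops.

Without the outside, $J$ is a minor of $H'-a$. Hence $J$ has tree-width at most $w+1$ and maximum degree at most $\Delta s$, and its carving-width is at most
$$\kappa=(w+2)\Delta s .$$
Apply Lemma \ref{lem:partition} to $J$ and $L$, with $X$ consisting of the blobs and the outside. Let $T$ be the resulting tree, and call the nonempty sets $A_\tau$ disjoint from $X$ \emph{clusters}. Let $\nu$ be the total number of nodes in these trees, over all big regions. Then $\nu=O(\beta+N/L)=O(N/L)$.

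We now give each nonempty $A_\tau$ a \emph{box}. This is a closed disc containing a drawing, such that the edges of $J$ leaving $A_\tau$ end on its boundary. The box of the outside is the closed complement of $B_Z$. The box of a blob is a copy of its redrawn child disc, in which only the blob and its incident edges are kept.

For a cluster $A$, let $D_A$ be the part of $D$ formed by $A$, by $a$ if $a\in R$, and by the edges of $H'$ among these vertices. Let $P_A$ be its planarization. Keep also a short uncrossed stub of each of the at most $2\kappa$ edges of $J$ that leave $A$. Let $\ell_A$ be the largest distance, in the dual of $P_A$, from the face containing $o$ to a face containing a stub.

Draw a breadth-first tree of this dual, rooted at the face of $o$, and extend the stubs along it to the root. The extensions run in parallel and do not cross each other, so they create at most $2\kappa\ell_A$ new crossings. The box of $A$ is the complement of an open disc in the root face. We choose this disc so that its boundary passes through the ends of the extended stubs, and through $a$ if $a\in R$. The latter is possible because the face of $o$ is incident with $a$.

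It remains to connect the boxes. We do this along $T$, as in the drawings of Wood and Telle \cite{WT}. Attach a new leaf to each node that has a box. A tree together with a vertex joined to its leaves is planar. So we can draw the enlarged tree without crossings and put the boxes at the new leaves, preserving their orientations, in such a way that the boxes with $a$ on their boundary all touch at $a$ and the boxes are otherwise disjoint.

Continue every edge that leaves a box along the tree to the box of its other end. These strands run in parallel along the edges of the tree. At a node of $T$ at most $5\kappa$ strand ends meet, and we join them by chords, with at most $4\kappa^2$ new crossings. Finally, an orientation-preserving homeomorphism returns the outside box, if there is one, to its original position.

No step changes the clockwise order at a vertex other than $a$. So the process ends with a redrawing of $D$.

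\begin{claim}
The width of the redrawing is bounded in terms of $w,\Delta,\eps$.
\end{claim}

\begin{proof}
Consider a region that is not big, and regard the far side of each of its boundary curves as one vertex. Its planarization then has at most $2\Delta L$ edges.

Consider a big region, and regard the blobs and the outside as single vertices. Each $P_A$ has at most $2\Delta L$ edges, and $\ell_A\le2\Delta L$. Hence what is drawn at one node of $T$ and in its box has a number of edges bounded in terms of $\kappa$, $\Delta$ and $L$. Moreover, at most $\kappa$ strands follow each edge of $T$. Refining $T$ arbitrarily at its nodes gives a carving of bounded width.

In both cases we put back the children, or the blobs, using Lemma \ref{lem:carving}(a) and (b). Since (b) takes a maximum, the bound does not grow with the depth of the tree of regions.
\qed\end{proof}

\begin{claim}
Summing over the clusters of all big regions,
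$$\sum_A\ell_A\le\frac{3\Delta N}{qs}+O\big(\Delta^{L'}N/L\big).$$
\end{claim}

\begin{proof}
For each cluster $A$ with $\ell_A>0$, fix a stub that attains $\ell_A$. Lemma \ref{lem:cycles} gives $\ell_A$ edge-disjoint cycles of $P_A$ that have this stub inside. They are cycles of $P$. Different clusters have disjoint edge sets, so all the cycles obtained in this way are edge-disjoint. In particular, each vertex of $P-a$ lies on at most $\Delta$ of them. We count each cycle $Y$ in the first of the following cases that applies.

\smallskip\noindent(1) \emph{$Y$ has length greater than $qs$.} There are at most $\Delta N/(qs)$ such cycles.

\smallskip\noindent(2) \emph{The inside of $Y$ contains fewer than $L'$ vertices of $P-a$.} The chosen stub lies on an edge of $P$. Let $v\ne a$ be a fixed end of this edge. Then $v$ is inside $Y$, and a shortest path from $v$ to $Y-a$ in $P-a$ stays inside $Y$. So $Y$ has a vertex at distance less than $L'$ from $v$. This gives at most $\Delta^{L'+1}$ cycles for each cluster, and at most $\nu\Delta^{L'+1}$ in total.

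\smallskip
In the remaining cases $Y$ is a $(qs,L')$-cycle.

\smallskip\noindent(3) \emph{$Y$ avoids $M(s,L')$.} Then $Y$ has length greater than $s$, so it has at least $s$ vertices in $M(qs,L')\setminus M(s,L')$. By (\ref{eq:gap}), there are at most $\Delta N/(qs)$ such cycles.

\smallskip\noindent(4) \emph{$Y$ meets $M(s,L')\setminus M(s,L)$.} By (\ref{eq:gap}), there are at most $\Delta N/(qs)$ such cycles.

\smallskip\noindent(5) \emph{$Y$ contains a vertex $x\in M(s,L)$.} Let $R$ be the big region containing $Y$. The vertex $x$ lies on an $(s,L)$-cycle, which by maximality shares a vertex other than $a$ with a member of $\mathcal Z$. So $P-a$ has a path of length at most $s$ from $x$ to that member.

If the path stays in $R$, then this member is the cycle that defines $R$. Otherwise the path crosses a boundary curve $\gamma_Z$ of $R$, along an edge with an end in $Z-a$. In both cases $x$ is within distance $s$ of a cycle whose curve bounds $R$. There are therefore at most $\beta s\Delta^{s+2}=O(N/L)$ such cycles.
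\qed\end{proof}

At the end, the number of new crossings is at most
$$2\kappa\sum_A\ell_A+4\kappa^2\nu\le\frac{6(w+2)\Delta^2}{q}\,N+C\Delta^{L'}\frac NL ,$$
where $C$ is computable from $w,\Delta,\eps$ and does not depend on the sequence $(L_j)$. The first term is at most $\eps N/2$. So is the second, once we choose the sequence with $L_j\ge 2C\Delta^{L_{j-1}}/\eps$ for all $j$.
\qed\end{proof}

\section{Near-optimal drawings of bounded width}\label{Sec4}

The error in Proposition \ref{prop} is proportional to the size of the graph, which can be much larger than its crossing number. In this section we shrink the uncrossed parts of an optimal drawing with $k$ crossings until only $O(k)$ vertices remain.

\begin{proof}[of Theorem \ref{thm:structure}]
Let $a$ be a vertex of largest degree, so that $G$ is $(w,\Delta)$-bounded. We may assume that $G-a$ is connected, since its components can be drawn separately, each together with $a$, and then glued at $a$.

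Let $D$ be an optimal drawing, with $k$ crossings, and put $c=(w+1)\Delta$. If $k=0$, then $D$ has width at most $c$. Suppose that $k\ge1$. Put four subdivision vertices, called \emph{terminals}, close to each crossing, one on each of its four arms. In the resulting graph $G'$, every crossed edge joins two terminals.

Apply Lemma \ref{lem:partition} to $G'-a$, with $X$ the set of terminals and $L$ larger than the number of vertices. The other vertices are divided into at most $25k$ sets, each with at most $2c$ leaving edges in $G'-a$. Call the components of the subgraphs induced by these sets \emph{parts}. The parts have at most $50ck$ leaving edges in total, counted once for each part, and no edge incident with a part is crossed.

\medskip\noindent{\bf Shrinking a part.}
Let $Q$ be a part. Let $\widehat Q$ be the connected plane graph formed by $Q$ and its edges to $a$, if it has any. Each component of $G'-a-Q$ lies, with its incident edges, in one face of $\widehat Q$, and is joined to $Q$ by a leaving edge.

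For each face $\varphi$ that contains a leaving edge, define a drawing $D_\varphi$ as follows. Keep what is drawn in $\varphi$, contract a spanning tree of $Q$ to a vertex $v$, and delete the other edges of $\widehat Q$. There is one exception. If $a$ is on the boundary of $\varphi$, we keep one boundary edge of $\varphi$ at $a$ as an edge $va$, and call it \emph{protected}. Since $\widehat Q-a$ is connected, $a$ occurs at most once on the boundary walk of $\varphi$. So the order of the edges at $v$ records the order of the leaving edges, and of $a$, along this walk.

Suppose that we are given a redrawing of each $D_\varphi$ in which the protected edges are uncrossed. Remove from it a small open disc around $v$. If $va$ is protected, use a thin disc that also covers $va$ and has $a$ on its boundary. What remains can be pasted into the face $\varphi$ of $\widehat Q$. Doing this for all $\varphi$ gives a redrawing of $D$ with no additional crossings.

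To control the width, note that $Q$, together with one extra vertex for each $\varphi$ receiving the leaving edges in $\varphi$, has carving-width at most $3c$. By Lemma \ref{lem:carving}(b), the width of the combined drawing is at most the maximum of $3c$ and the widths of the given redrawings.

Each other part, with its edges to $a$, lies in a single $D_\varphi$. So we can repeat the operation until all parts have been shrunk, with protected edges remaining protected. We obtain drawings $D_1,\dots,D_p$ of graphs $H_1,\dots,H_p$, adding $a$ as an isolated vertex where it is absent. They have the following properties.
\begin{itemize}
\item Each $H_i-a$ is a connected minor of $G'-a$, and $H_i$ is $(w,d)$-bounded, where $d=2c+1$.
\item The $k$ crossings of $D$ are divided among the $D_i$. Protected edges are uncrossed, and each vertex other than $a$ has at most one.
\item If $N_i$ is the number of vertices other than $a$ in the planarization of $D_i$, then $\sum_i N_i\le k+4k+50ck\le55ck$.
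\end{itemize}

\noindent{\bf Redrawing.}
Apply Proposition \ref{prop} to each $D_i$ with $\eps'=\eps/(55cd^2)$, and let $t'$ be the resulting bound on the width. Protected edges may now be crossed, but only in new crossings. For each protected edge $va$, slide $v$ along this edge past its last crossing, dragging the other edges at $v$ in parallel. This preserves the order at $v$ and leaves $va$ uncrossed.

Old crossings are not affected, and each new crossing is replaced by at most $d^2$ crossings. In the planarization, each edge is replaced by at most $d$ edges, and each vertex other than $a$ by a graph with at most $2d^2$ edges. Here we count the moved vertex $v$ with the last crossing that it passed. Hence the width is now at most $dt'+2d^2$.

Putting the parts back, we obtain a drawing of $G'$ of width at most $\max\{3c,\,dt'+2d^2\}$ with at most
$$k+d^2\eps'\sum_iN_i\le(1+\eps)k$$
crossings. Finally, suppress the terminals and remove self-crossings by deleting the loops they form. By Lemma \ref{lem:carving}(a), this does not increase the width.
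\qed\end{proof}

\section{The approximation scheme}\label{Sec5}

We now find, in polynomial time, a drawing that is at least as good as every drawing of width at most $t$. Planarity is handled by monadic second-order logic, which Grohe \cite{Gr} also used for crossing numbers. The number of crossings is unbounded in our setting. The point is that a piece of the planarization with few outgoing edges has only polynomially many possible descriptions.

\begin{proof}[of Theorem \ref{thm:main}]
As before, let $a$ have largest degree and assume that $G-a$ is connected. Assume $\eps\le1$, let $m=|E(G)|$, and take $t\ge\Delta$ from Theorem \ref{thm:structure}.

A \emph{fragment} is a graph whose vertices are $a$, a set $U\subseteq V(G-a)$, and some \emph{crossing vertices}, and which has at most $t$ numbered dangling edges, none of them at $a$. Every edge is labelled by an edge of $G$, subject to three rules.
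\begin{itemize}
\item The labels at $u\in U$ are the edges of $G$ at $u$, each used once.
\item A crossing vertex has four edges, with labels $e,e,f,f$ for some $e\ne f$.
\item The labels at $a$ are edges of $G$ incident with $a$.
\end{itemize}
The \emph{cost} of a fragment is its number of crossing vertices. A fragment is \emph{complete} if $U=V(G-a)$ and no edge dangles.

A complete planar fragment of cost $x$ yields a drawing of $G$ with at most $x$ crossings. Indeed, the edges labelled $e$ form a subgraph in which only the ends of $e$ can have odd degree, and an end other than $a$ has degree one. So they contain a path between the ends of $e$, whose inner vertices are crossing vertices. In a plane embedding, two such paths cross or touch at each common inner vertex, and touchings can be removed.

Two fragments with disjoint sets $U$ can be \emph{composed} by identifying their apices, joining some pairs of dangling edges with equal labels, and numbering the remaining ones, provided that at most $t$ remain. The planarization in Theorem \ref{thm:structure} is a complete planar fragment of cost at most $(1+\eps)cr(G)\le m^2$. Its carving shows how to build it by compositions from fragments with one vertex besides $a$.

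Planarity is expressible in monadic second-order logic. Hence, for fixed $t$, fragments can be sorted into a bounded number of \emph{classes} such that the class of a fragment decides whether it is planar, and the class of a composition is computable from the two classes and the pattern of joins \cite{Co}. The \emph{type} of a fragment consists of its class, the sequence of labels of its dangling edges, and the set $U$. The types of two fragments determine how they can be composed and the types of the results.

There are only $m^{O(t)}$ types. To see this, count the edge ends labelled by an edge $e$ of $G-a$. The count shows that $e$ has exactly one end in $U$ if and only if it labels an odd number of dangling edges. Since $G-a$ is connected, the dangling labels determine $U$ up to complementation.

The algorithm stores, for each type, the cheapest fragment found so far, and discards fragments of cost greater than $m^2$. It starts from all fragments with one vertex besides $a$. In each round it tries all compositions of stored fragments. By induction, after $h$ rounds every fragment of cost at most $m^2$ that can be built with composition depth at most $h$ is matched by a stored fragment of the same type and no greater cost.

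So after $|V(G)|+m^2$ rounds we have stored a complete planar fragment of cost at most $(1+\eps)cr(G)$. We output the drawing given by the cheapest such fragment. For fixed $t$, the running time is polynomial in $m$.
\qed\end{proof}

\section{Weighted cones}\label{Sec6}

Min-UnCut asks for a bipartition of the vertices of a graph with as few edges as possible inside the two classes. Our reduction uses the idea of Garey and Johnson \cite{GJ} of turning a linear arrangement into a drawing by means of two vertices of large degree. The weights follow Smith's ratio rule \cite{Sm}, with a separate ratio for each edge of the instance.

\begin{proof}[of Theorem \ref{thm:weighted}]
Let $F$ be a simple graph with edges $e_1,\dots,e_m$, and let $\mu$ be its Min-UnCut value. We may assume that $F$ has no isolated vertices and is not bipartite, so $\mu\ge1$. Put $B=2m^2$, $p_j=B^{m+j}$ and $\omega_j=B^{m-j}$.

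Start with a triangle $xyz$ whose edges have weight $(m+1)B^{2m}$. For each vertex $i$ of $F$, add a path that starts at $z$ and has one vertex $u_{ij}$ for each edge $e_j$ at $i$, in increasing order of $j$. The edge entering $u_{ij}$ has weight $\sum\omega_{j'}$, summed over the edges $e_{j'}$ at $i$ with $j'\ge j$. Join $u_{ij}$ to $x$ and to $y$ by edges of weight $p_j$.

The resulting graph $G$ is a cone with apex $x$. The graph $G-x-y$ is a tree, so $G-x$ is series-parallel. The weights have polynomially many bits.

Given an optimal bipartition of $F$, draw the paths of its two classes on the two sides of the triangle. On each side, draw the arcs $xu_{ij}y$ disjointly, in increasing order of $j$ as seen from $z$. Draw the paths so that they do not cross each other and cross, once each, only the arcs that they must pass. Two vertices $u_{ij}$ and $u_{i'j'}$ on the same side, with $i\ne i'$ and $j\le j'$, contribute $p_j\omega_{j'}=B^{2m+j-j'}$ to the cost. The pairs with $j=j'$ correspond to the uncut edges, and there are at most $2m^2$ other pairs. Therefore
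$$cr(G)\le(\mu+1)B^{2m}\le2\mu B^{2m}.$$

Conversely, from a drawing of cost $K$ we find a bipartition with at most $K/B^{2m}$ uncut edges. If the triangle is crossed, then any bipartition will do. Otherwise each path lies on one side of the triangle, and this defines a bipartition.

Let $e_j=ii'$ be uncut. Consider the subdivided star that joins $u_{ij}$ directly to $x$ and $y$, and along its path to $z$. Consider also the corresponding star at $u_{i'j}$. With a third star, imagined on the other side of the triangle, they form a subdivision of $K_{3,3}$. By the Hanani--Tutte theorem, a leg of the first star crosses a leg of the second that leads to a different vertex of the triangle. One of the two crossing edges joins $u_{ij}$ or $u_{i'j}$ to $x$ or $y$, and the other has weight at least $\omega_j$. So the crossing costs at least $p_j\omega_j=B^{2m}$. Different indices $j$ give different crossings, which proves the bound.

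Thus a drawing of cost at most $C\,cr(G)$ gives a bipartition with at most $2C\mu$ uncut edges.
\qed\end{proof}

\subsection*{Summary}

For graphs of bounded degree and for their cones, Problem \ref{prob} has a positive answer with every ratio greater than~1. The reason is that, at a cost of $\eps\,cr(G)$ crossings, bounded width passes from the graph to a drawing. Long sequences of short nested cycles are kept as they are, and everything between them can be pulled apart cheaply.

Three questions remain. First, we do not know whether the crossing number of these graphs can be computed exactly in polynomial time. The hard instances of \cite{HK} have many vertices of large degree. Second, our exponent $t$ is enormous, and it would be interesting to know whether the exponent can be made independent of $\eps$. Third, Problem \ref{prob} is not settled here for unweighted graphs with several vertices of large degree. In view of Theorem \ref{thm:weighted} and \cite{OA2}, a constant-factor algorithm for them would have to exploit the fact that edge multiplicities are polynomially bounded, unless P${}={}$NP.

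\end{document}
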